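\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{times,amsmath,amssymb,amsthm,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Clin}{C_t^{\mathrm{lin}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Resilience Capacity of Locally Repairable Codes\\ under Dynamic Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how much data a locally repairable storage system can protect when $t$ nodes may send fresh errors in every repair. Silberstein, Rawat and Vishwanath bounded this resilience capacity and attained their bound when each of the $t$ nodes is altered only once. We show that repeated errors lead to a smaller capacity. For linear schemes, we determine it for all parameters and attain it by concatenating a Gabidulin code with several layers of local Reed--Solomon codes. For arbitrary schemes with locality $r$, including nonlinear ones with functional repair, we give a water-filling formula that is always within the storage of $2r$ nodes of the capacity. Once its value reaches $2r^2$ nodes, the formula is exact for every $t$ under a divisibility condition. It is also exact without that condition when $t$ is at most a constant fraction of the error-free capacity. The last result uses a nonlinear code, and we show that linear schemes can be strictly suboptimal.
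\end{abstract}

\section{Introduction}

A distributed storage system (DSS) spreads a file over many unreliable nodes and rebuilds each failed node from data held by others~\cite{dimakis}. \emph{Locally repairable codes} (LRCs) make this cheap by arranging the nodes in small groups, so that a repair involves only $r$ helpers from one group~\cite{gopalan,prakash,rksv}. Repair also spreads errors, since a newcomer that listens to a corrupted helper passes the damage on to later newcomers.

Silberstein, Rawat and Vishwanath~\cite{srv} initiated the study of LRCs in the presence of an omniscient adversary who controls $t$ nodes. They distinguished two kinds of attack:
\begin{enumerate}
\item \emph{Static errors:} a corrupted node is overwritten once and then follows the protocol.
\item \emph{Dynamic errors:} a corrupted node may answer every request with new arbitrary data.
\end{enumerate}
Measure file size in units of one node, and let $K$ be the capacity without errors. They proved that the \emph{resilience capacity} is at most $K-2t$, and attained this value for static errors with an outer Gabidulin code~\cite[Thm.~3, Cor.~1]{srv}. For dynamic errors they noted tightness when $K=2t+1$, and otherwise reached the bound with the help of subspace signatures and a trusted verifier.

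Dynamic errors are better understood for regenerating codes. The bound of Pawar et al.~\cite{pawar} is attained at the minimum bandwidth and minimum storage points by the codes of Rashmi et al.~\cite{rashmi} and Ye and Barg~\cite{yebarg}, and Fan et al.~\cite{fkw} reach further points with polytope codes. These schemes remove the errors at every repair. They need more than $2t$ helpers, so inside a local group they give nothing once $2t\ge r$. Error detection in a single local repair is studied in~\cite{munuera}, and repair on graphs with corrupted contents in~\cite{patra}. To our knowledge, $K-2t$ has remained the best upper bound for LRCs under dynamic errors.

In this paper, we first determine the dynamic resilience capacity of linear schemes for all parameters, as the value of an explicit linear program (Corollary~\ref{cor:linear}). We then consider the capacity $C_t$ of arbitrary schemes. Write $K=\rho r+h$ with $0\le h<r$, let $z_+=\max\{z,0\}$, and define $\Psi$ by
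\begin{equation}\label{eq:psi}
\sum_{j=1}^{r}\frac{(D_j-\Psi)_+}{j}=2t,\qquad\text{where } D_j=\rho j+\min\{j,h\}.
\end{equation}
We prove that $\Psi-h\le C_t\le\Psi+2r$ for all parameters. Moreover, $C_t=\Psi$ in each of the following cases (Corollaries~\ref{cor:general} and~\ref{cor:nonlinear}):
\[
\text{(i) } \rho\ge 2rt;\qquad
\text{(ii) } \Psi\ge 2r^2 \text{ and } h=0;\qquad
\text{(iii) } \Psi\ge 2r^2 \text{ and } t\le K/64 .
\]
In case (i) we have $\Psi=K-2rt$, so a dynamic error costs $r$ times as much as a static one. At the other extreme, when $h=0$ and $\Psi\le\rho$, we have $\Psi=(K-2t)/(1+\frac12+\dots+\frac1r)$. Linear schemes are optimal in cases (i) and (ii), but not always in case (iii) (Example~\ref{ex:gap}).

The upper bounds come from an attack that moves a group through a long chain of local codewords without ever showing an inconsistency. What survives is a common part in the sense of G\'acs and K\"orner~\cite{gk}, and we bound its entropy by averaging over subsets, as in Han's inequality~\cite{han}. Our linear construction keeps the outer Gabidulin code of~\cite{rksv,srv}. Its inner code superposes MDS codes of different dimensions, an idea from priority encoding and multilevel diversity coding~\cite{albanese,roche}. Each node also keeps a few confidence bits, in the spirit of two-threshold broadcast~\cite{fitzi}. The nonlinear construction uses the polytope codes of Kosut et al.~\cite{ktt}, in the inner product form of~\cite{fkw}.

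Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:linear} analyzes the attack and settles the linear case. Section~\ref{sec:general} treats arbitrary schemes, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{System model}

As in~\cite{srv}, the $n=g\ell$ nodes form disjoint local groups $G_1,\dots,G_g$ of size $\ell=r+\delta-1$, where $\delta\ge2$. Each node stores an element of a finite alphabet $\Sigma$. In a \emph{repair}, a node is replaced by a newcomer, which downloads the contents of any $r$ other nodes of its group. A \emph{history} is a finite sequence of repairs, each given by the failed node and its helpers. After any history, a data collector may contact any $k$ nodes. (In~\cite{srv}, $k=n-d_{\min}+1$.)

A \emph{scheme} consists of a finite set $\cF$ of files, an encoder $\cF\to\Sigma^n$, a repair rule and a decoding rule. The rules are deterministic and may depend on the history and on the identities of the contacted nodes. In particular, functional repair is allowed. The \emph{rate} is $\log|\cF|/\log|\Sigma|$, which equals $\cM/\alpha$ for a file of $\cM$ symbols and nodes of $\alpha$ symbols. We put
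\[
K=\lfloor k/\ell\rfloor\, r+\min\{k\bmod \ell,\ r\}=\rho r+h,\qquad 0\le h<r.
\]
Given any $\rho$ groups and any $h$ nodes of one further group, some data collector contacts no other nodes.

\begin{remark}\label{rm:concave}
If $\varphi$ is concave, moving one unit from a smaller argument to a larger one does not increase $\sum_i\varphi(k_i)$. Hence a data collector that contacts $k_i$ nodes of $G_i$ has $\sum_i\min\{k_i,r\}\ge K$. Similarly, if $\varphi$ is concave and nondecreasing on $\{0,\dots,r\}$ with $\varphi(0)=0$, then
\begin{equation}\label{eq:concave}
\sum_i\varphi(k_i)\ge\rho\varphi(r)+\varphi(h)\quad\text{whenever } 0\le k_i\le r \text{ and } \sum_i k_i\ge K.
\end{equation}
\end{remark}

\subsection{Dynamic error model}

The adversary knows the file and the scheme, and corrupts a set of at most $t$ of the $n$ positions. Every message sent from a corrupted position, to a newcomer or to the data collector, is an arbitrary element of $\Sigma$. The other nodes are \emph{intact}: they follow the rules, although their contents may be polluted. A \emph{run} is specified by a file, a history, a corrupted set and the adversary's messages. Once the file and history are fixed, the groups evolve separately, so attacks on different groups can be combined in one run.

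A scheme is \emph{$t$-resilient} if every data collector recovers the file in every run. A suitable decoding rule exists exactly when no two runs with different files and the same history give a data collector the same messages. The resilience capacity $C_t$ is the supremum of the rates of $t$-resilient schemes. Throughout, $t\ge1$ and $2t<K$.

\subsection{Linear schemes}

Our notion of linearity lets newcomers detect and correct errors. Let $\cF$ be a vector space over a finite field $\F$, and let $\Sigma=\F^\alpha\times\Lambda$, so that a node holds a \emph{data part} and a \emph{label}. The scheme is \emph{linear} if there are linear maps $L_v^\sigma:\cF\to\F^\alpha$, for all nodes $v$ and histories $\sigma$, with the following properties.
\begin{itemize}
\item Initially, node $v$ holds $L_v^\emptyset f$ and a label that does not depend on the file $f$.
\item Suppose that $\sigma'$ extends $\sigma$ by a repair of $v$. Then $L_u^{\sigma'}=L_u^\sigma$ for $u\ne v$. For any messages and any $z\in\cF$, adding $L_u^\sigma z$ to the data part sent by each helper $u$ adds $L_v^{\sigma'}z$ to the newcomer's data part and does not change its label.
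\end{itemize}
This covers Construction~II of~\cite{srv}. It also covers any linear code whose newcomers apply corrections, and record labels, that are arbitrary functions of the syndrome and the labels received. We write $\Clin$ for the capacity of linear schemes.

\subsection{Gabidulin codes}

An $[N,\cM]$ Gabidulin code over $\F_{q^m}$, $m\ge N$, evaluates the polynomials $f(\xi)=\sum_{i<\cM}f_i\xi^{q^i}$ at $N$ points that are linearly independent over $\F_q$~\cite{gabidulin}. Such a polynomial is an $\F_q$-linear map, and if it is nonzero its kernel has dimension less than $\cM$. Therefore any $\cM$ independent $\F_q$-linear combinations of the code symbols determine $f$.

\section{Linear Schemes for Dynamic Error Model}\label{sec:linear}

We first bound the information that one group retains under attack. This step holds for all schemes. We then derive an upper bound on $\Clin$ and give a construction that attains it.

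\subsection{Error propagation in a local group}

Let $y_v^\sigma(f)$ be the content of node $v$ after history $\sigma$ in the error-free run with file $f$. Fix a group $G$ and a set $S\subseteq G$ with $|S|\le r$. Call two files \emph{$S$-adjacent} if $y_B^\sigma(f)=y_B^\sigma(f')$ for some $B\subseteq G\setminus S$ of size $r-|S|$. Let $\sim_S$ be the equivalence relation generated by adjacency. It depends on $G$ and $\sigma$.

\begin{lemma}\label{lm:attack}
Every scheme has a history $\sigma$ such that the following holds for all $G$, all $S$ as above and all $f\sim_S f'$.
\begin{enumerate}
\item[(a)] There is a run with file $f$, history $\sigma$ and corrupted set $S$, after which every $v\in G\setminus S$ holds $y_v^\sigma(f')$.
\item[(b)] Suppose that the scheme is linear and $S=S'\cup S''$. There are two runs with history $\sigma$, one with file $f$ and corrupted set $S'$ and one with file $0$ and corrupted set $S''$, after which the two contents of every $v\in G\setminus S$ have equal labels and data parts that differ by $L_v^\sigma f'$.
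\end{enumerate}
\end{lemma}

\begin{proof}
Call a run \emph{quiet} if, at each repair in $G$, the $r$ messages are those of the error-free run with some file. This file may change from one repair to the next. Let $\cR^\sigma_{G,S}$ be the set of pairs $(f,f')$ for which a quiet run as in (a) exists. It contains all pairs $(f,f)$. It cannot shrink when $\sigma$ is extended, since the nodes of $S$ may continue as in the error-free run with file $f'$. Choose $\sigma$ to maximize the bounded integer $\sum_{G,S}|\cR^\sigma_{G,S}|$. Then no extension of $\sigma$ changes any of these sets.

Let $(f,f')\in\cR^\sigma_{G,S}$, and let $f''$ be $S$-adjacent to $f'$ through a set $B$. Extend $\sigma$ by repairing each node of $G\setminus(S\cup B)$ from the helpers $S\cup B$, and let the nodes of $S$ send $y_S^\sigma(f'')$. These newcomers receive exactly the messages of the error-free run with file $f''$. At the end, all of $G\setminus S$ agrees with that run. By maximality, $(f,f'')\in\cR^\sigma_{G,S}$. Induction along a chain of adjacent files proves (a), with a quiet run.

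For (b), call this quiet run and the error-free run with file $0$ the \emph{reference pair}. We build the required pair of runs so that every $v\in G\setminus S$ always has equal labels within each pair, and the same data difference in both pairs. Initially both differences are $L_v^\emptyset f$.

Consider a repair of $v\in G$ that extends a prefix $\sigma_0$ of $\sigma$ to $\sigma_1$. By quietness and linearity, there is a file $z$ such that, in the reference pair, the two messages of every helper $u$ have equal labels and difference $L_u^{\sigma_0}z$. By induction the same holds in the new pair if $u\notin S$. A helper in $S$ is corrupted in one of the two new runs, and there it chooses its message to make the same statement hold. So in both pairs the newcomer has equal labels and difference $L_v^{\sigma_1}z$. After $\sigma$, the difference in the reference pair is $L_v^\sigma f'$ for every $v\in G\setminus S$.
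\end{proof}

\begin{remark}
With exact repair, $\sim_S$ does not depend on $\sigma$. A given pair $f\sim_S f'$ then needs only the repairs appended in the proof, and none of them replaces a node of $S$. So for exact repair, our upper bounds also hold if a corrupted node becomes intact when it is replaced.
\end{remark}

Fix this history $\sigma$. Let the file be uniformly random, let $Y_v=y_v^\sigma(f)$, and let $W_S$ be the class of $f$ under $\sim_S$. Entropies are taken to base $|\Sigma|$. Let $\cX$ be the set of nonnegative vectors $x=(x_1,\dots,x_r)$ with $\sum_jx_j\le1$, and put
\begin{equation}\label{eq:F}
F_x(\tau,\kappa)=\sum_{j=1}^{r-\tau}x_j\min\{j,(\kappa-\tau)_+\},
\end{equation}
where an empty sum is zero.

\begin{lemma}\label{lm:entropy}
There is an $x\in\cX$ with the following property. Let $0\le\tau\le r$ and $\tau\le\kappa\le\ell$. If $S$ and $A$ are uniformly random disjoint subsets of a uniformly random group, of sizes $\tau$ and $\kappa-\tau$, then
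\[
\E\, I(W_S;Y_A)\le F_x(\tau,\kappa).
\]
In particular, $\E\,H(W_S)\le F_x(\tau,r)$ and $\E\,H(Y_A)\le F_x(0,|A|)$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_\ell$ be a random ordering of a random group, and let $d_j=\E\,H(Y_{v_j}\mid Y_{v_1},\dots,Y_{v_{j-1}})$. Conditioning reduces entropy, so by symmetry $1\ge d_1\ge d_2\ge\cdots$. By Lemma~\ref{lm:attack}(a) with $S=\emptyset$, any $r$ nodes determine their group, so $d_{r+1}=0$. Set $x_j=d_j-d_{j+1}$.

The variable $W_S$ is a function of any $r-\tau$ nodes of $G\setminus S$. For $\kappa\ge r$ we therefore have $I(W_S;Y_A)=H(W_S)$, and $F_x(\tau,\kappa)=F_x(\tau,r)$. So assume $p=\kappa-\tau\le r-\tau$. Since $\ell>r$, we can extend $A$ at random to a set $A'\subseteq G\setminus S$ of size $r-\tau+1$. Then
\[
H(Y_A\mid W_S)\ge\sum_{v\in A}H(Y_v\mid W_S,Y_{A'\setminus\{v\}})=\sum_{v\in A}H(Y_v\mid Y_{A'\setminus\{v\}}).
\]
Taking expectations gives
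\[
\E\,I(W_S;Y_A)\le\sum_{i=1}^{p}(d_i-d_{r-\tau+1})=\sum_{i=1}^p\sum_{j=i}^{r-\tau}x_j=F_x(\tau,\kappa).
\]
The two special cases are $\kappa=r$ and $\tau=0$.
\end{proof}

\subsection{Error resilience in linear LRCs}

\subsubsection{Resilience Capacity for Linear Schemes}

A \emph{pattern} is a list of nonnegative integers $(\tau_i,k_i)_{i=1}^g$ with $k_i\le\ell$, $\sum_ik_i=k$ and $\sum_i\tau_i\le2t$. Define
\begin{equation}\label{eq:V}
V=\max_{x\in\cX}\ \min_{\text{patterns}}\ \sum_{i=1}^gF_x(\tau_i,k_i).
\end{equation}

\begin{theorem}\label{thm:linupper}
Every $t$-resilient linear scheme has rate at most $V$.
\end{theorem}

\begin{proof}
Take $x$ from Lemma~\ref{lm:entropy} and any pattern. Replacing $\tau_i$ by $\min\{\tau_i,k_i,r\}$ does not change $F_x(\tau_i,k_i)$, so assume $\tau_i\le\min\{k_i,r\}$. Let a data collector contact disjoint sets $S_i,A_i\subseteq G_i$ of sizes $\tau_i$ and $k_i-\tau_i$.

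The classes of $\sim_{S_i}$ are the cosets of $U_i=\sum_B\ker L_B^\sigma$, where $B$ ranges over the $(r-\tau_i)$-subsets of $G_i\setminus S_i$. Put $Z_i=\ker L^\sigma_{A_i}$. Then
\[
I(W_{S_i};Y_{A_i})=\operatorname{codim}(U_i+Z_i)\,\log_{|\Sigma|}|\F|.
\]

Suppose that $f\in\bigcap_i(U_i+Z_i)$, so that $f\sim_{S_i}z_i$ for some $z_i\in Z_i$. Split $\bigcup_iS_i$ into two sets of size at most $t$, and apply Lemma~\ref{lm:attack}(b) in every group. This gives runs with files $f$ and $0$ that agree on every $A_i$. Each node of $S_i$ is corrupted in one run, and there it sends the data collector what it sends in the other. Resilience forces $f=0$.

The codimensions therefore sum to at least $\dim\cF$, and the rate is at most $\sum_iI(W_{S_i};Y_{A_i})$. Average over all permutations of the groups and of the nodes within each group. By Lemma~\ref{lm:entropy}, the rate is at most $\sum_iF_x(\tau_i,k_i)$.
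\end{proof}

\subsubsection{Construction of Layered Error-Correcting LRCs}

Formula~\eqref{eq:F} suggests giving a fraction $x_j$ of each node to a local MDS code of dimension $j$. We need a repair rule under which this layer separates any two runs that have at most $r-j$ corrupted nodes in the group between them. A single alarm bit is not enough, because one corrupted node in each run could raise it. We use one bit for each possible number of errors.

\textbf{Construction I.}
Let $\alpha=\alpha_1+\dots+\alpha_r$ with integers $\alpha_j\ge0$. Let $\cM$ be the minimum of $\sum_iF_{(\alpha_1,\dots,\alpha_r)}(\tau_i,k_i)$ over all patterns. Let $N=g\sum_jj\alpha_j$ and $\F=\F_{q^m}$, with $q\ge\ell$ and $m\ge N$. Encode the file with an $[N,\cM]$ Gabidulin code and divide the symbols equally among the groups. In each group, for each $j$, encode $j\alpha_j$ of these symbols into $\alpha_j$ codewords of an $[\ell,j]$ Reed--Solomon code with generator matrix over $\F_q$. These codewords form \emph{layer}~$j$, and each node stores one symbol of each.

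A \emph{level} is an integer $b$ with $0\le 2b<r$. The label of a node consists of one flag for each level, and initially all flags are set. In a repair, a \emph{witness of level $b$} is a set of $r-b$ helpers such that
\begin{itemize}
\item all of them report flag $b$ as set, and
\item in every layer $j\le r-2b$, their symbols agree with Reed--Solomon codewords.
\end{itemize}
The newcomer sets flag $b$ if and only if a witness of level $b$ exists. It takes the least such level $\lambda$ and the first witness of that level in a fixed order, and interpolates the layers $j\le r-2\lambda$ from this witness. Every other layer $j$ (every layer, if there is no witness) is interpolated from the first $j$ helpers. The newcomer stores its own symbols of the interpolated codewords.

Adding codewords to the messages does not change the witnesses, so the scheme is linear. Call layer $j$ of an intact node \emph{correct} if the codewords from which its symbols were computed are those produced by the encoder.

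\begin{lemma}\label{lm:flags}
Suppose that a group contains $a$ corrupted nodes, and let $b$ be a level. At all times, every intact node of the group has the following properties.
\begin{enumerate}
\item[(a)] If its flag $b$ is set, then its layers $j\le r-b-\max\{a,b\}$ are correct.
\item[(b)] If $b\ge a$, then its flag $b$ is set.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties hold initially, and we use induction on the repairs. Let $Z$ be a witness of level $b$, and let $j\le r-b-\max\{a,b\}$. The set $Z$ contains at least $r-b-a\ge j$ intact helpers. Their flag $b$ is set, so their layer $j$ is correct. Hence all of $Z$ agrees with the true codewords in layer $j$. The witness used by the newcomer has level $\lambda\le b$, so it shares at least $r-2b\ge j$ helpers with $Z$. It therefore yields the same codewords, which proves (a).

If $b\ge a$, at least $r-b$ helpers are intact. By induction their flag $b$ is set and their layers $j\le r-2b$ are correct. Any $r-b$ of them form a witness, which proves (b).
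\end{proof}

\begin{theorem}\label{thm:constructionI}
Construction I is $t$-resilient.
\end{theorem}

\begin{proof}
Suppose that two runs with files $f$ and $f'$ give a data collector the same messages. Let the collector contact $k_i$ nodes of $G_i$. Let $a_i\ge b_i$ be the numbers of corrupted nodes of $G_i$ in the two runs, in either order, and put $\tau_i=a_i+b_i$. Then $(\tau_i,k_i)_i$ is a pattern.

If $\tau_i<r$, then $b_i$ is a level. At least $(k_i-\tau_i)_+$ contacted nodes of $G_i$ are intact in both runs, and so have the same content in both. Their flag $b_i$ is set, by Lemma~\ref{lm:flags}(b) in the run with $b_i$ corrupted nodes. By Lemma~\ref{lm:flags}(a), their layers $j\le r-\tau_i$ are correct in both runs.

In layer $j$, these nodes hold at least $\alpha_j\min\{j,(k_i-\tau_i)_+\}$ independent $\F_q$-linear combinations of Gabidulin symbols. Different groups and layers use disjoint sets of Gabidulin symbols. Thus $f$ and $f'$ agree on at least $\cM$ independent combinations, and $f=f'$.
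\end{proof}

\subsubsection{Optimality of Construction I}

\begin{corollary}\label{cor:linear}
For all parameters, $\Clin=V$.
\end{corollary}

\begin{proof}
The linear program~\eqref{eq:V} has a rational optimizer with $\sum_jx_j=1$. Choose $\alpha$ so that all $\alpha_j=\alpha x_j$ are integers. Then $\cM=\alpha V$. A label takes $\lceil r/2\rceil$ bits, so the rate of Construction~I tends to $V$ as $m\to\infty$. Theorem~\ref{thm:linupper} gives the converse.
\end{proof}

\begin{example}
The LRC example of~\cite{srv} has $n=15$, $r=\delta=3$, $k=11$ and $t=1$. Its static capacity is $K-2t=5$. Take $x=(0,\frac35,\frac25)$. Every data collector contacts at least three nodes in two of the groups and at least one node in the third. Without corruption these nodes contribute $\frac{12}5+\frac{12}5+1$, and each unit of $\sum_i\tau_i$ removes at most $\frac65$. So $V\ge\frac{17}5$.

For $(k_i)=(5,5,1)$, the choices $(\tau_i)=(1,1,0)$ and $(2,0,0)$ give $3x_1+5x_2+x_3$ and $3x_1+3x_2+4x_3$. Averaging with weights $\frac15$ and $\frac45$ shows that $\Clin=\frac{17}5$. A single layer gives at most $3$.
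\end{example}

\section{General Schemes for Dynamic Error Model}\label{sec:general}

We now drop linearity. As $\Psi$ goes from $0$ to $K$, the left side of~\eqref{eq:psi} decreases strictly from at least $K$ to $0$. So $\Psi$ is well defined and $0<\Psi<K$. The indices with $D_j>\Psi$ form an interval $J=\{j_0,\dots,r\}$. Put
\[
s=|J|,\qquad \eta=\sum_{j\in J}\frac1j,\qquad
\gamma(\tau,\kappa)=\sum_{j=j_0}^{r-\tau}\min\Big\{1,\frac{(\kappa-\tau)_+}{j}\Big\},\qquad
\varphi(\kappa)=\gamma(0,\kappa).
\]
The function $\varphi$ is concave and nondecreasing, $\varphi(r)=s$, and~\eqref{eq:psi} becomes
\begin{equation}\label{eq:psi2}
\eta\Psi=\rho s+\varphi(h)-2t.
\end{equation}

\subsection{Resilience capacity for arbitrary schemes}

Lemma~\ref{lm:attack}(b) is no longer available, so we let the two runs attack different groups.

\begin{theorem}\label{thm:upper}
For all parameters, $C_t\le\Psi+2r$. If $\Psi\ge2r^2$ or $\rho\ge2rt$, then $C_t\le\Psi$.
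\end{theorem}

\begin{proof}
Consider a $t$-resilient scheme of rate $R$, and take $x$ from Lemma~\ref{lm:entropy}. Call an integer vector $\nu$ \emph{admissible} if $0\le\nu_1\le\dots\le\nu_r\le\rho/2$ and $\sum_j\nu_j\le t$. We claim that every admissible $\nu$ satisfies
\begin{equation}\label{eq:cut}
R\le\sum_{j=1}^rx_j(D_j-2j\nu_j).
\end{equation}

Take a data collector confined to $\rho$ groups and a set $A$ of $h$ nodes in another group. Among the $\rho$ groups, choose two disjoint families of $\nu_r$ groups each. In the $i$th group of each family, mark $|\{j:\nu_j\ge i\}|$ nodes. Each family has $\sum_j\nu_j\le t$ marked nodes, and exactly $2\nu_j$ groups have more than $r-j$ marked nodes. Let $S_1,\dots,S_\rho$ be the marked sets, some of which may be empty.

Suppose that $f$ and $f'$ have the same values of $Y_A$ and of all $W_{S_i}$. With file $f$, corrupt the marked nodes of the first family, and use Lemma~\ref{lm:attack}(a) to make its groups report the error-free contents for $f'$. With file $f'$, make the groups of the second family report the contents for $f$ in the same way. The data collector receives the same messages in both runs, so $f=f'$. Hence $R\le\sum_iH(W_{S_i})+H(Y_A)$. Averaging over permutations and using Lemma~\ref{lm:entropy}, we get
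\[
R\le\sum_{i=1}^\rho F_x(|S_i|,r)+F_x(0,h)=\sum_jx_j\big(j(\rho-2\nu_j)+\min\{j,h\}\big),
\]
which is~\eqref{eq:cut}. It remains to choose $\nu$.

\emph{All parameters.} Let $\nu_j=\lfloor\frac12(K/r-\Psi/j)_+\rfloor$. This vector is nondecreasing, and $2\nu_r\le\lfloor K/r\rfloor=\rho$. Its sum is at most $t$ by~\eqref{eq:psi}, since $D_j/j\ge K/r$. Moreover,
\[
D_j-2j\nu_j\le\Psi+\min\{j,h\}-jh/r+2j\le\Psi+(r-j)+2j\le\Psi+2r.
\]

\emph{The case $\rho\ge2rt$.} For $j<r$ we have $D_j\le K-\rho\le K-2rt$. Hence $\Psi=K-2rt$ and $s=1$. The vector $\nu=(0,\dots,0,t)$ gives $R\le\Psi$.

\emph{The case $\Psi\ge2r^2$.} Put $m_j=(D_j-\Psi)_+/(2j)$, so that $\sum_jm_j=t$. For $\theta$ uniform in $[0,1)$, let
\[
\nu_j=\lfloor\theta+m_1+\dots+m_j\rfloor-\lfloor\theta+m_1+\dots+m_{j-1}\rfloor.
\]
Then $\nu_j\in\{\lfloor m_j\rfloor,\lceil m_j\rceil\}$, $\E\,\nu_j=m_j$ and $\sum_j\nu_j=t$. For $j<j_0$ we have $m_j=0$. Also
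\[
m_{j+1}-m_j\ge\frac{\Psi-h}{2j(j+1)}\ge1\quad(j_0\le j<r),\qquad
m_r=\frac\rho2-\frac{\Psi-h}{2r}\le\frac\rho2-1.
\]
So $\nu$ is always admissible. The expectation of~\eqref{eq:cut} gives $R\le\sum_jx_j\min\{D_j,\Psi\}\le\Psi$.
\end{proof}

\begin{corollary}\label{cor:general}
For all parameters, $\Psi-h\le\Clin\le C_t\le\Psi+2r$. If $\rho\ge2rt$, or if $h=0$ and $\Psi\ge2r^2$, then $C_t=\Clin=\Psi$.
\end{corollary}

\begin{proof}
Let $x_j=1/(j\eta)$ for $j\in J$ and $x_j=0$ otherwise, so that $F_x=\gamma/\eta$. We claim that
\begin{equation}\label{eq:chord}
\gamma(\tau,\kappa)+\tau\ge s\kappa/r\qquad(0\le\kappa\le r,\ \tau\ge0).
\end{equation}
This is clear if $\tau\ge\min\{s,\kappa\}$. Otherwise,
\[
\gamma(\tau,\kappa)+\tau\ge\frac{(s-\tau)(\kappa-\tau)}{r-\tau}+\tau=s+\kappa-r+\frac{(r-s)(r-\kappa)}{r-\tau}.
\]
The last expression is nondecreasing in $\tau$ and equals $s\kappa/r$ at $\tau=0$, which proves the claim.

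By~\eqref{eq:chord}, Remark~\ref{rm:concave} and~\eqref{eq:psi2},
\[
V\ge\frac{sK/r-2t}{\eta}=\Psi-\frac{\varphi(h)-sh/r}{\eta}.
\]
The subtracted term is at most $h$, since $\varphi(h)\le h\eta$. It vanishes if $h=0$ or $s=1$. Now apply Corollary~\ref{cor:linear} and Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Error resilience in nonlinear LRCs}

When $h>0$, a linear scheme can fall short of $\Psi$, because a partly contacted group can have $\gamma(\tau,\kappa)<\varphi(\kappa)-\tau$. In this subsection we remove this loss under the assumption
\begin{equation}\label{eq:range}
s-1\le r/4,\qquad\text{that is,}\qquad j_0\ge3r/4.
\end{equation}
The next lemma shows that it suffices to remove the loss in one group.

\begin{lemma}\label{lm:onegroup}
Assume~\eqref{eq:range}.
\begin{enumerate}
\item[(a)] If $\kappa\le2r/3$, then $\gamma(\tau,\kappa)+\tau\ge\varphi(\kappa)$ for all $\tau\ge0$.
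\item[(b)] If $0\le k_i\le r$ and $\sum_ik_i\ge K$, there is an index $i_0$ such that, for all $\tau_i\ge0$,
\[
\varphi(k_{i_0})+\sum_{i\ne i_0}\big(\gamma(\tau_i,k_i)+\tau_i\big)\ge\rho s+\varphi(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Raising $\tau<s$ by one deletes a term of $\gamma$ that is at most $\kappa/r\le2/3$. It lowers the other terms by at most $(s-1)/j_0\le1/3$ in total. For $\tau\ge s$ we have $\gamma=0$. So $\gamma+\tau$ is nondecreasing in $\tau$.

(b) Let $\kappa=r-u$ with $0\le u<r/3$, and put $\mu=\min\{u+1,s\}$. We first show that
\begin{equation}\label{eq:nearfull}
\gamma(\tau,\kappa)+\tau\ge s-\frac{\mu u}{r}\Big(1-\frac{s-1}{2r}\Big).
\end{equation}
This is clear for $\tau\ge s$. For $\tau<s$,
\[
s-\tau-\gamma(\tau,\kappa)=\sum_{j=j_0}^{r-\tau}\frac{(j-\kappa+\tau)_+}{j}\le\frac1{j_0}\sum_{e=0}^{\mu-1}(u-e)=\frac{\mu}{j_0}\Big(u-\frac{\mu-1}2\Big).
\]
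Since $u(s-1)=(\mu-1)\max\{u,s-1\}\le(\mu-1)r/3$, we have
\[
u-\frac{\mu-1}2\le u\Big(1-\frac{3(s-1)}{2r}\Big)\le u\,\frac{j_0}{r}\Big(1-\frac{s-1}{2r}\Big),
\]
and~\eqref{eq:nearfull} follows.

Let $I=\{i:k_i>2r/3\}$, $u_i=r-k_i$ and $u^*=\sum_{i\in I}u_i$. If $I$ is empty, (a) and~\eqref{eq:concave} give the claim for any $i_0$. Otherwise there are two cases.
\begin{itemize}
\item Case 1: $u^*\ge r$. Take any $i_0$ and set $\tau_{i_0}=0$. Use~\eqref{eq:nearfull} with $\mu\le s$ for $i\in I$, and~\eqref{eq:chord} for $i\notin I$. The sum in (b) is then at least
\[
\frac{sK}{r}+\frac{u^*}{r}\cdot\frac{s(s-1)}{2r}\ge\rho s+\frac{sh}r+\sum_{j\in J}\Big(1-\frac jr\Big).
\]
This suffices, because $\min\{1,h/j\}\le h/r+1-j/r$.

\item Case 2: $u^*<r$. Take $i_0\in I$ with the largest $u_i$, and let $\mu_0=\min\{u_{i_0}+1,s\}$. For $1\le\kappa\le k_{i_0}$,
\[
\varphi(\kappa)-\varphi(\kappa-1)=\sum_{j\in J,\ j\ge\kappa}\frac1j\ge\frac{\mu_0}r.
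\]
By~\eqref{eq:nearfull}, the indices in $I$ contribute at least
\[
\varphi(k_{i_0})+\sum_{i\in I\setminus\{i_0\}}\Big(s-\frac{\mu_0u_i}r\Big)\ge\varphi(r-u^*)+(|I|-1)\varphi(r).
\]
The arguments on the right sum to $\sum_{i\in I}k_i$. Apply (a) to the other indices, and then~\eqref{eq:concave}.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Construction of Nonlinear Error-Correcting LRCs}

We change Construction~I in two ways. All files have the same Gram matrix, so that even polluted symbols satisfy useful equations. In addition, a newcomer that gives up on some layers uses their space for extra symbols of the remaining ones.

\textbf{Construction II.}
Let $c=r^2\,r!$ and $\cM=c\eta\Psi$, which is an integer by~\eqref{eq:psi2}. For each group $G_i$ and each $j\in J$, take a copy $E_{i,j}$ of $\Q^c$, called layer $j$ of $G_i$. Give every node of $G_i$ a long finite list of integer vectors in $E_{i,j}$. Use distinct Vandermonde vectors, so that any $c$ of the vectors listed in $E_{i,j}$ are independent.

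Choose an integer matrix $\pi:\bigoplus_{i,j}E_{i,j}\to\Q^{\cM}$ that maps every $\cM$ independent listed vectors to a basis. Such a matrix exists, since its entries need only avoid the zeros of finitely many nonzero polynomials.

Among the $N\times\cM$ matrices $X$ with entries in $\{1,\dots,N\}$, let $\cF$ be a largest set with a common value of $X^TX$. Then $|\cF|\ge N^{N\cM-3\cM^2}$. Write $X(e)=X\pi(e)$. The inner product $\langle X(e),X(e')\rangle$ is the same for all files $X$.

Nodes carry flags as before, and the \emph{level of a node} is its least set flag. A node of level $\lambda$ stores the layers $j\in J$ with $j\le r-2\lambda$. In layer $j$, it stores the symbols $X(e)$ for the first $c/j+8\lambda c/r^2$ vectors $e$ of its list. The first $c/j$ of these symbols are called \emph{basic}. A node with no set flag stores no symbols. Initially all flags are set.

A witness of level $b$ is now a set of $r-b$ helpers that report flag $b$ as set, and whose basic symbols in the layers $j\le r-2b$ all agree with a single file $\widetilde X\in\cF$. The newcomer sets flag $b$ if and only if such a witness exists. It takes the first witness of least level and the first file $\widetilde X$ that agrees with it, and stores its own symbols of $\widetilde X$.

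A node of level $0$ stores $c\eta$ symbols. A node of level $\lambda$ with $0<2\lambda<s$ drops at least $2\lambda c/r$ of them and adds at most $(r/4)\cdot8\lambda c/r^2=2\lambda c/r$. If $2\lambda\ge s$, it stores none. Every symbol is a vector of $N$ integers of magnitude $O(N)$, so we can take $\log|\Sigma|=c\eta N(\log N+O(1))$. Thus the rate tends to $\Psi$ as $N\to\infty$.

Call layer $j$ of an intact node of $G_i$ correct if the file from which it computed its symbols agrees with the true file on $E_{i,j}$. The basic symbols of any $j$ nodes determine a file on $E_{i,j}$. This is the only property of the layers used in the proof of Lemma~\ref{lm:flags}, so that lemma holds for Construction~II as well.

\begin{theorem}\label{thm:constructionII}
Under assumption~\eqref{eq:range}, Construction II is $t$-resilient.
\end{theorem}

\begin{proof}
Suppose that runs with files $X$ and $X'$ give a data collector the same messages. By ignoring some contacted nodes, we may assume that $k_i\le r$ and $\sum_ik_i\ge K$. Define $\tau_i$ as in the proof of Theorem~\ref{thm:constructionI}. The argument there, applied to the basic symbols, gives subspaces $U_i\subseteq\bigoplus_jE_{i,j}$ on which $X$ and $X'$ agree. They are spanned by listed vectors, and $\dim U_i\ge c\gamma(\tau_i,k_i)$.

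Take $i_0$ from Lemma~\ref{lm:onegroup}(b), and write $\kappa=k_{i_0}$ and $\tau=\tau_{i_0}$. We claim that there are subspaces $P,Q\subseteq\bigoplus_jE_{i_0,j}$, each spanned by listed vectors and of dimension at least $c(\varphi(\kappa)-\tau)$, such that
\begin{equation}\label{eq:cross}
\langle X(e),X'(e')\rangle=\langle X(e),X(e')\rangle\qquad(e\in P,\ e'\in Q).
\end{equation}

\emph{The claim implies the theorem.} Let $U=\bigoplus_{i\ne i_0}U_i$. By Lemma~\ref{lm:onegroup}(b) and~\eqref{eq:psi2}, both $U+P$ and $U+Q$ have dimension at least $\cM$. So $\pi$ maps each of them onto $\Q^{\cM}$. Write any $w\in\Q^{\cM}$ as $w=\pi(u+e)=\pi(u'+e')$, with $u,u'\in U$, $e\in P$ and $e'\in Q$. Using the agreement on $U$, and then the common Gram matrix and~\eqref{eq:cross}, we get
\begin{align*}
\langle Xw,X'w\rangle&=\langle X'(u),X'w\rangle+\langle X(e),X(u')\rangle+\langle X(e),X'(e')\rangle\\
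&=\langle X(u),Xw\rangle+\langle X(e),Xw\rangle=\|Xw\|^2.
\end{align*}
Since $\|X'w\|=\|Xw\|$, it follows that $\|Xw-X'w\|=0$. Hence $X=X'$.

\emph{Choice of $P$ and $Q$.} If $\tau=0$, $\tau\ge s$ or $\kappa\le2r/3$, take $P=Q=U_{i_0}$, using Lemma~\ref{lm:onegroup}(a) in the last case. Otherwise $1\le\tau\le r/4$ and $p=\kappa-\tau>5r/12$. By symmetry, assume that $G_{i_0}$ has $a$ corrupted nodes in the run with file $X$, and $b\le a$ in the run with file $X'$. Let $A$ be a set of $p$ contacted nodes of $G_{i_0}$ that are intact in both runs. By Lemma~\ref{lm:flags}(b), each $v\in A$ has flag $b$ set, so its level $\lambda_v$ is at most $b\le\tau/2$.

Let $P$ be the sum of the layers $E_{i_0,j}$ with $j\le r-\tau$. Then $\dim P=c(s-\tau)\ge c(\varphi(\kappa)-\tau)$. Let $Q$ be spanned by the vectors that the nodes $v\in A$ use in their layers $j\le r-b-\lambda_v$.

Let $e'$ be one of these vectors, used by $v$. In the first run, $v$ computed its symbols from some file $\widetilde X$. By Lemma~\ref{lm:flags}(a) for flag $b$, this file agrees with $X$ on $P$. By Lemma~\ref{lm:flags}(a) for flag $\lambda_v$, in the second run $v$ holds the symbol $X'(e')$. The two contents are equal, so $X'(e')=\widetilde X(e')$. For $e\in P$ we obtain
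\[
\langle X(e),X'(e')\rangle=\langle\widetilde X(e),\widetilde X(e')\rangle=\langle X(e),X(e')\rangle,
\]
which proves~\eqref{eq:cross}.

\emph{The dimension of $Q$.} Let $\lambda^*=\sum_{v\in A}\lambda_v\le p\tau/2$. Node $v$ contributes at least $c/r$ basic vectors to each of $a-\lambda_v\ge\tau/2-\lambda_v$ layers $j>r-\tau$. In such a layer $p<j$, so these vectors are independent. Counting the layers $j\le r-\tau$ as well, we get
\begin{equation}\label{eq:dimQ}
\frac{\dim Q}{c}\ge\sum_{j=j_0}^{r-\tau}\min\Big\{1,\frac pj+\frac{8\lambda^*}{r^2}\Big\}+\frac{p\tau/2-\lambda^*}{r}.
\end{equation}
On the other hand, dropping the first $\tau$ terms of $\varphi(\kappa)$ gives
\begin{equation}\label{eq:target}
\varphi(\kappa)-\tau\le\sum_{j=j_0}^{r-\tau}\min\Big\{1,\frac{\kappa}{j+\tau}\Big\}\le\sum_{j=j_0}^{r-\tau}\min\Big\{1,\frac pj+\frac{4\tau}{9r}\Big\},
\end{equation}
because $\frac{\kappa}{j+\tau}-\frac pj=\frac\tau j\big(1-\frac\kappa{j+\tau}\big)\le\frac{4\tau}{3r}\cdot\frac13$.

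If $\lambda^*\ge r\tau/18$, the sum in~\eqref{eq:dimQ} dominates the last sum in~\eqref{eq:target} term by term. Otherwise the final term of~\eqref{eq:dimQ} is at least
\[
\frac{5\tau}{24}-\frac{\tau}{18}>\frac\tau9\ge(s-\tau)\frac{4\tau}{9r},
\]
which covers the difference between the two sums. In both cases $\dim Q\ge c(\varphi(\kappa)-\tau)$.
\end{proof}

\subsubsection{Optimality of Construction II}

\begin{corollary}\label{cor:nonlinear}
Let $\Psi\ge2r^2$. If~\eqref{eq:range} holds, and in particular if $t\le K/64$, then $C_t=\Psi$.
\end{corollary}

\begin{proof}
Under~\eqref{eq:range}, Theorems~\ref{thm:upper} and~\ref{thm:constructionII} give $C_t=\Psi$. Suppose that~\eqref{eq:range} fails. Since $K>2r^2$, we have $\rho\ge2r>h$. Also $D_j-\Psi>\rho(j-j_0)$ for $j\in J$. By~\eqref{eq:psi},
\[
2t>\frac{\rho s(s-1)}{2r}>\frac{\rho(r+4)}{32}>\frac K{32},
\]
so $t>K/64$.
\end{proof}

\begin{example}\label{ex:gap}
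Let $r=4$, $\delta=2$, $n=75$, $k=73$ and $t=2$. Then $\rho=14$, $h=3$ and $(D_j)=(15,30,45,59)$, so $s=2$ and $\Psi=309/7$. Corollary~\ref{cor:nonlinear} applies.

Consider the pattern with $(k_i)=(5,\dots,5,3)$, with $\tau_i=1$ in the last four groups and $\tau_i=0$ elsewhere. It gives $15x_1+30x_2+44x_3+44x_4\le44$. Therefore
\[
\Clin\le44<\frac{309}7=C_t<55=K-2t.
\]
\end{example}

\section{Conclusion and Future Research}\label{sec:conclusion}

Under dynamic errors, the resilience capacity of an LRC can be far below the bound $K-2t$ of~\cite{srv}. For linear schemes it equals~\eqref{eq:V} for all parameters. For arbitrary schemes it lies between $\Psi-h$ and $\Psi+2r$, and it equals $\Psi$ in the ranges of Corollaries~\ref{cor:general} and~\ref{cor:nonlinear}. Example~\ref{ex:gap} shows that~\eqref{eq:V} is not the capacity of arbitrary schemes in general.

The following questions are not settled here.
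\begin{enumerate}
\item What is the exact value of $C_t$ outside the ranges of Corollaries~\ref{cor:general} and~\ref{cor:nonlinear}? Our bounds leave an additive gap smaller than $3r$.
\item Our decoders, and our search for witnesses, are exhaustive. Can the same rates be reached with polynomial time algorithms?
\item What is the capacity under dynamic errors when each helper sends only part of its content, as in LRCs with local regeneration?
\end{enumerate}

\end{document}
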